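# A short proof of the Gorenstein classification for bounded powers of edge ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hibi and Seyed Fakhari classified the graphs $G$ for which the toric ring $\mathcal B(\mathfrak c,G)$ of the top bounded power of the edge ideal is Gorenstein for every positive vector $\mathfrak c$. We give a short proof. An alternating path shows that a graph with a non-complete component realizes every Veronese subring of some polynomial ring in at least two variables. This replaces both the marriage theorem and the classification of Gorenstein algebras of Veronese type in the original argument.

## 1. Introduction

Let $K$ be a field, and let $G$ be a finite simple graph on $\{x_1,\dots,x_n\}$ with no isolated vertex. We identify each edge $\{x_i,x_j\}$ with the monomial $x_ix_j\in K[x_1,\dots,x_n]$. These monomials generate the edge ideal $I(G)$.

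Let $\mathfrak c=(c_1,\dots,c_n)$ be a vector of **positive** integers, and put $f=x_1^{c_1}\cdots x_n^{c_n}$. The ideal $(I(G)^q)_{\mathfrak c}$ is generated by the monomials of $I(G)^q$ that divide $f$. Let $\delta\ge1$ be the largest $q$ for which this ideal is nonzero. Then $\mathcal B(\mathfrak c,G)$ is the $K$-algebra generated by the minimal monomial generators of $(I(G)^\delta)_{\mathfrak c}$.

Call a product of edges, with repetitions allowed, an *edge product*. The definition says that
$$
\mathcal B(\mathfrak c,G)=K[W(f)],
$$
where $W(f)$ is the set of edge products of largest degree dividing $f$.

**Theorem** (Hibi–Seyed Fakhari [5, Theorem 3.5]). *The ring $\mathcal B(\mathfrak c,G)$ is Gorenstein for every $\mathfrak c\in\mathbb Z_{>0}^n$ if and only if there is an integer $t\ge3$ such that every connected component of $G$ is $K_2$ or $K_t$.*

### Previous work

The proof in [5] is the only one I know of. Its main step, [5, Lemma 3.3], finds a non-Gorenstein ring when some component of $G$ is not complete. Since every $c_i$ must be positive, one cannot simply restrict to an induced path on three vertices. That step proceeds as follows.

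1. It chooses two vertices at distance two whose joint neighbourhood is as small as possible.
2. It builds an auxiliary bipartite graph and verifies Hall's marriage condition by a case analysis. This identifies the ring with an algebra of Veronese type.
3. It applies the De Negri–Hibi classification of Gorenstein algebras of Veronese type [2].

Complete graphs are treated in three further statements [5, Theorem 2.2 and Lemmas 3.1, 3.2], by edge-exchange arguments that reappear in [7, Section 1]. Their disjoint unions are treated with the Goto–Watanabe theorem on Segre products [3].

### What is new

The new ingredient is Lemma 2. We take $f$ to be a $d$-th power, chosen so that every generator is a product of $d$ monomials, each obtained from one alternating path. The ring is then an ordinary $d$-th Veronese ring, and we are free to choose $d$. None of steps 1–3 is needed.

A single gcd computation (Lemma 1) decides the Gorenstein property both for this ring and for unions of complete graphs. Complete graphs themselves are handled by one explicit pairing (Lemma 3). We use no result of [5], and we do not use the fact that $W(f)$ is polymatroidal.

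Several ideas are borrowed. The sets $A$ and $N$ in Lemma 2, and the inequality comparing degrees in them, come from [5, Lemma 3.3]. Passing to complementary monomials is used in [5, Section 4] and [6, Section 5]. The criterion in Lemma 1 is classical for Segre and Veronese rings (see [3]). The pairing in Lemma 3 is a standard proof of Hakimi's criterion for degree sequences of multigraphs [4]. All of these are proved below in the form needed.

### The one external result

We use the textbook description of the canonical module of a normal monoid ring, in the following form.

**Danilov–Stanley criterion** ([1, Theorem 6.3.5]; see also [8]). *Let $L$ be a subgroup of $\mathbb Z^\ell$ containing a vector with all entries positive. Let $M$ be the set of monomials in $y_1,\dots,y_\ell$ whose exponent vectors lie in $L$. Let $M^+\subset M$ consist of those divisible by $y_1\cdots y_\ell$. Then $K[M]$ is Gorenstein if and only if some member of $M^+$ divides all members of $M^+$.*

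Indeed, $M$ is a normal affine monoid, and $M^+$ is its part in the relative interior of its cone. The cited theorem says that $K[M]$ is Cohen–Macaulay and that its canonical module is the ideal spanned by $M^+$. The stated condition says that this ideal is principal.

## 2. The proof

For a set $A$ of variables, $\deg_A m$ denotes the total degree of the monomial $m$ in the variables of $A$.

**Lemma 1.** *Let $r,d\ge1$, and let $A_1,\dots,A_r$ be disjoint sets of at least two variables each. Let $M_k$ be the set of monomials $m$ in the variables of $A_1\cup\dots\cup A_r$ with $\deg_{A_i}m=kd$ for all $i$. Suppose that*
$$W(f)=\{h/m : m\in M_1\}$$
*for some monomial $h$. Then $K[W(f)]$ is Gorenstein if and only if $|A_1|=\dots=|A_r|$ and this number is divisible by $d$.*

*Proof.* Put $M=\bigcup_{k\ge0}M_k$. The members of $M_k$ are exactly the products of $k$ members of $M_1$. So the monomials of degree $2\delta k$ in $K[W(f)]$ are the $h^k/m$ with $m\in M_k$. The bijection $m\mapsto h^k/m$ is multiplicative, and hence $K[W(f)]\cong K[M]$.

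Let $P$ be the product of all the variables in $A_1\cup\dots\cup A_r$, and let $y$ be any one of them. For large $k$, multiplying $P$ by a suitable power of one variable other than $y$ from each $A_i$ gives a member of $M_k$. In this monomial $y$ has exponent $1$. Hence the set $M^+$ of multiples of $P$ in $M$ is nonempty and has greatest common divisor $P$.

Apply the Danilov–Stanley criterion to the group of integer vectors whose coordinate sums over the $A_i$ all equal the same multiple of $d$. It shows that $K[M]$ is Gorenstein if and only if $P\in M$, which is the stated condition. ∎

**Lemma 2.** *Suppose that some component of $G$ is not complete. Then there are a set $A$ of at least two vertices and a monomial $g$, divisible by every variable, such that for all $d\ge1$*
$$W(g^d)=\{\,g^d/(a_1\cdots a_d) : a_1,\dots,a_d\in A\,\}.$$

*Proof.* Take any two vertices $u,v$ at distance two. Let $N$ be the set of vertices adjacent to $u$ or $v$, and let $A$ be the set of isolated vertices of $G-N$. Then $u,v\in A$, and all neighbours of vertices of $A$ lie in $N$. Put
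$$p=\text{the product of all edges that meet $A$ or avoid $N$},\qquad g=up.$$
Every vertex divides $p$: a vertex of $A$ is not isolated in $G$, a vertex of $N$ is adjacent to $u$ or $v$, and any other vertex is not isolated in $G-N$.

Every edge $e$ satisfies $\deg_Ae\le\deg_Ne$, with equality for the edges used to define $p$. So every edge product $w$ dividing $g^d$ satisfies
$$\deg_Aw\ \le\ \deg_Nw\ \le\ \deg_Ng^d\ =\ \deg_Ag^d-d .$$
Thus $w$ divides $g^d/(a_1\cdots a_d)$ for some $a_1,\dots,a_d\in A$.

It remains to show that all these quotients are edge products. Since
$$\frac{g^d}{a_1\cdots a_d}=\frac g{a_1}\cdots\frac g{a_d},$$
it suffices to treat $g/a$ for $a\in A$.

The edges between $A$ and $N$ form a connected bipartite graph on $A\cup N$. Indeed, each vertex of $A$ has a neighbour in $N$, each vertex of $N$ is adjacent to $u$ or $v$, and $u,v$ have a common neighbour. Take a path from $u$ to $a$ in this graph. It has even length; let its edges be $e_1,\dots,e_{2j}$, where $j\ge0$. Telescoping gives
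$$\frac ga=p\cdot\frac ua=\frac{p}{e_2e_4\cdots e_{2j}}\cdot e_1e_3\cdots e_{2j-1}.$$
This is an edge product, because $e_2,e_4,\dots,e_{2j}$ are distinct edges among those defining $p$. ∎

Call a positive vector $(c_1,\dots,c_t)$ *flexible* if its sum $s$ is odd and $c_i<s/2$ for all $i$.

**Lemma 3.** *Let $G=K_t$ with $t\ge2$. If $\mathfrak c$ is flexible, then $W(f)=\{f/x_1,\dots,f/x_t\}$. Otherwise $W(f)$ has exactly one element.*

*Proof.* Let $s=\deg f$. Suppose first that some $c_i\ge s/2$, say $c_1\ge c_2+\dots+c_t$. Every edge contains one of $x_2,\dots,x_t$, so an edge product dividing $f$ has at most $c_2+\dots+c_t$ edges. Equality forces it to be $\prod_{i\ge2}(x_1x_i)^{c_i}$. This monomial does divide $f$, so it is the only element of $W(f)$.

Now suppose that all $c_i<s/2$, and put $q=\lfloor s/2\rfloor$. Write any monomial of degree $2q$ dividing $f$ as a product of variables $z_1\cdots z_{2q}$, with equal variables consecutive. No variable occurs more than $q$ times, so $z_j\ne z_{j+q}$ for $1\le j\le q$. The monomial is therefore the edge product $\prod_{j=1}^q(z_jz_{j+q})$. Hence $W(f)$ consists of all divisors of $f$ of degree $2q$. These are $f$ alone if $s$ is even, and $f/x_1,\dots,f/x_t$ if $s$ is odd. ∎

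**Proof of the Theorem.** If some component of $G$ is not complete, take $f=g^d$ as in Lemma 2, with $d=|A|+1$. All exponents of $f$ are positive, and $d$ does not divide $|A|$. By Lemma 1 with $r=1$, the ring $K[W(f)]$ is not Gorenstein.

Now let all components be complete. Given $\mathfrak c$, let $A_1,\dots,A_r$ be the vertex sets of the components on which $\mathfrak c$ restricts to a flexible vector. An edge product dividing $f$ has largest degree exactly when its part in each component does, so we may apply Lemma 3 to each component.

If $r=0$, then $W(f)$ is a single monomial. The ring $\mathcal B(\mathfrak c,G)$ is then a polynomial ring, hence Gorenstein. If $r\ge1$, then
$$W(f)=\{h/(a_1\cdots a_r): a_i\in A_i\}$$
for a fixed monomial $h$. By Lemma 1 with $d=1$, the ring is Gorenstein if and only if $|A_1|=\dots=|A_r|$.

No vector of length $2$ is flexible, while $(2,\dots,2,1)$ is flexible in every length at least $3$. So only components with at least three vertices occur among the $A_i$, and for a suitable $\mathfrak c$ they all occur. Therefore $\mathcal B(\mathfrak c,G)$ is Gorenstein for every $\mathfrak c$ if and only if all components with at least three vertices have the same size. ∎

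## 3. An example and a by-product

For the path with edges $uz$ and $zv$, Lemma 2 gives $A=\{u,v\}$ and $g=u^2z^2v$. With $d=3$ we get
$$W(g^3)=u^3z^6\cdot\{u^3,\ u^2v,\ uv^2,\ v^3\}.$$
The non-Gorenstein ring produced by the proof is thus the homogeneous coordinate ring of the twisted cubic.

The freedom to choose $d$ also yields a statement not contained in [5].

**Corollary.** *The Cohen–Macaulay type of $\mathcal B(\mathfrak c,G)$ is bounded as $\mathfrak c$ varies if and only if every component of $G$ is complete.*

*Proof.* If all components are complete, the proof above shows that only finitely many rings occur, up to isomorphism.

Otherwise, take $f=g^d$ as in Lemma 2, with $d\ge|A|$. By the proof of Lemma 1, $K[W(f)]$ is isomorphic to the $d$-th Veronese subring of $K[A]$. The monomials of least degree in its canonical module are those of degree $d$ divisible by every variable of $A$. They are all minimal generators, and there are $\binom{d-1}{|A|-1}$ of them. This number is unbounded because $|A|\ge2$. ∎
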